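\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}

\title[Real stationary points in least squares fitting]{Real stationary points in rational and exponential least squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the largest possible number of nondegenerate stationary points in the least squares fit of $n$ data points by a rational function of type $(p,q)$, for all $p\geq q-1$ and any prescribed positive weights. We do the same for weighted low-rank approximation of Hankel matrices, where the weights are part of the data. In both problems, every solution in the generic complex count can be real. The proof degenerates a secant variety of the rational normal curve to a union of coordinate subspaces and solves the resulting binomial systems. It also gives the Morse index of every stationary point.
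\end{abstract}

\maketitle

Given distinct real nodes $s_j$, real values $v_j$, and weights $w_j>0$, the rational least squares problem of type $(p,q)$ is to minimize
\begin{equation}\label{Eq:rational}
  \sum_{j=0}^{n-1} w_j\Bigl(v_j-\frac{b(s_j)}{a(s_j)}\Bigr)^2
\end{equation}
over real polynomials $b$ and $a$ of degrees at most $p$ and $q$. Its counterpart for sums of $r$ exponentials is to minimize
\begin{equation}\label{Eq:exponential}
  \sum_{k=0}^{d} w_k(u_k-x_k)^2
\end{equation}
over real sequences $x$ whose Hankel matrix has rank $r$. A general such sequence has the form $x_k=\alpha_1z_1^k+\dotsb+\alpha_rz_r^k$. Neither problem is convex, and a local method may stop at any local minimum. We ask how many stationary points these problems can have.

For rational approximation in $L^2$ of an interval, the number of local minima is unbounded~\cite{Wolfe,Braess}. With finitely many data, the stationary points are the real solutions of a polynomial system, and the number of complex solutions is a Euclidean distance degree~\cite{DHOST}. Ottaviani, Spaenlehauer, and Sturmfels~\cite[Section~4]{OSS} compute this number for Problem~\eqref{Eq:exponential} with general weights. Lagauw, Kayser, and De Moor~\cite{LKD} obtain the complex count for the related problem of $\mathcal{H}_2$ model reduction. Such a count gives only an upper bound over $\RR$. The analogous bound is known to be attained for eigenvectors of symmetric tensors~\cite{Kozhasov}. To our knowledge, whether it is attained for Problems~\eqref{Eq:rational} and~\eqref{Eq:exponential} has been open.

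Our answer is expressed through the polynomial
\begin{equation}\label{Eq:Morse}
  E_{e,r}(\lambda)\ :=\ \sum_{k=0}^{r}\binom{e+k}{k}(2+\lambda)^k .
\end{equation}
Put $e=d-2r$ for Problem~\eqref{Eq:exponential}, and put $r=q$ and $e=n-p-q-2$ for Problem~\eqref{Eq:rational}. We always assume that $r\geq1$ and $e\geq 0$, so that general data cannot be fitted exactly. We prove that the maximal number of nondegenerate stationary points is $E_{e,r}(1)$, both for Problem~\eqref{Eq:exponential} (Theorem~\ref{T:Hankel}) and for Problem~\eqref{Eq:rational} with $p\geq q-1$ (Theorem~\ref{T:rational}). In our extremal instances, the coefficient of $\lambda^i$ in $E_{e,r}(\lambda)$ counts the stationary points of index $i$, so that there are $E_{e,r}(0)$ local minima. For rational functions, the maximum is reached already in ordinary least squares, with any decreasing positive values, once the nodes are far enough apart.

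Section~\ref{S:bound} derives the stationarity equations and the upper bound. In Section~\ref{S:degeneration}, we deform these equations into binomial systems, all of whose solutions are real. Producing real solutions in this way goes back to Viro and to Sturmfels~\cite{Sturmfels}, and the same deformations underlie the polyhedral homotopy~\cite{HS}. Our equations do not have independent coefficients, so we first pass to coordinates in which both the fit and its residual have monomial leading terms. Section~\ref{S:rational} transfers the result to rational functions. Section~\ref{S:remarks} discusses local minima and the cases that remain open.

\section{Stationary points and an upper bound}\label{S:bound}

We describe the two models as manifolds and compute their normal spaces. The resulting equations have the same Newton polytope, whose volume bounds the number of solutions.

We write $\calP_k$ for the space of polynomials of degree at most $k$, with $\calP_{-1}=0$. A stationary point is \emph{nondegenerate} if its Hessian is nonsingular, and its \emph{index} is the number of negative eigenvalues of the Hessian.

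\subsection{Hankel matrices}

Let $\calH_{d,r}$ be the set of $x\in\RR^{d+1}$ for which the $(d{-}r{+}1)\times(r{+}1)$ matrix $(x_{i+j})$ has rank exactly $r$. We identify a polynomial in $\calP_d$ with its coefficient vector. The kernel of the Hankel matrix is then spanned by a polynomial $a\in\calP_r$, characterized by $x\cdot(ah)=0$ for all $h\in\calP_{d-r}$.

\begin{lemma}\label{L:normal}
The set $\calH_{d,r}$ is a manifold of dimension $2r$, and the orthogonal complement of its tangent space at $x$ is $a^2\calP_e$.
\end{lemma}

\begin{proof}
The pairs $([a],x)$ with $x\cdot(a\calP_{d-r})=0$ form a vector bundle of rank $r$ over $\PP^r$. The open subset where the Hankel matrix has rank $r$ projects homeomorphically onto $\calH_{d,r}$. A tangent vector $(\dot a,\dot x)$ satisfies $\dot x\cdot(ah)+x\cdot(\dot ah)=0$ for all $h\in\calP_{d-r}$. If $\dot x=0$, then $\dot a$ is a multiple of $a$, so the projection is an immersion. Taking $h=ag$ with $g\in\calP_e$ gives $\dot x\cdot(a^2g)=0$. Since $\dim a^2\calP_e=d+1-2r$, this is the whole orthogonal complement.
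\end{proof}

Let $\alpha_1,\dotsc,\alpha_r$ be nonzero real numbers and let $z_1,\dotsc,z_r$ be distinct real numbers. Then $x_k=\sum_l\alpha_lz_l^k$ defines a point of $\calH_{d,r}$ with $a=\prod_l(Z-z_l)$. This point determines the pairs $(\alpha_l,z_l)$ up to order. Since confluent Vandermonde matrices have full rank, $(\alpha,z)$ are local coordinates on $\calH_{d,r}$.

It is useful to allow any positive definite matrix $W$ in place of the diagonal weights in~\eqref{Eq:exponential}. By Lemma~\ref{L:normal}, $x$ is stationary for $(u-x)^TW(u-x)$ exactly when $W(u-x)=a^2g$ for some $g\in\calP_e$. Eliminating $x$ gives $r+e+1$ equations,
\begin{equation}\label{Eq:HankelSystem}
  \bigl(u-W^{-1}(a^2g)\bigr)\cdot(Z^ia)=0,\qquad i=0,\dotsc,d-r .
\end{equation}
Equations of this form are known in least squares realization~\cite{LVD}.

\subsection{Rational functions}

Let $\calR_{p,q}$ be the set of nonzero functions $f=b/a$, where $b\in\calP_p$ and $a\in\calP_q$ are coprime, $\deg b=p$ or $\deg a=q$, and $a$ vanishes at no node. This is a manifold of dimension $p+q+1$, and we count the stationary points of~\eqref{Eq:rational} on it.

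Put $D(s):=\prod_j(s-s_j)$. By Lagrange interpolation,
\begin{equation}\label{Eq:Lagrange}
  \sum_{j=0}^{n-1}\frac{h(s_j)}{D'(s_j)}=0\qquad\text{for all }h\in\calP_{n-2}.
\end{equation}
By a dimension count, the vectors orthogonal to the values of all polynomials in $\calP_k$ are therefore the vectors $(g(s_j)/D'(s_j))_j$ with $g\in\calP_{n-2-k}$.

The map $(\dot b,\dot a)\mapsto a\dot b-b\dot a$ has kernel spanned by $(b,a)$, so its image is $\calP_{p+q}$. Thus the tangent space at $f$ is $a^{-2}\calP_{p+q}$. It follows that $f$ is stationary exactly when there is a $g\in\calP_e$ with $w_j(v_j-f(s_j))=a(s_j)^2g(s_j)/D'(s_j)$ for all $j$. Equivalently,
\begin{equation}\label{Eq:rationalSystem}
  v_j\,a(s_j)-\frac{a(s_j)^3g(s_j)}{w_jD'(s_j)}\ =\ b(s_j),\qquad j=0,\dotsc,n-1 .
\end{equation}
The left sides are the values of some $b\in\calP_p$ when they satisfy $n-p-1=r+e+1$ linear relations. These relations are our equations in $a$ and $g$.

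\subsection{The bound}

We use the theorem of Kushnirenko and Bernstein~\cite{Kushnirenko,Bernstein}: a system of $N$ polynomials in $N$ variables with exponents in a lattice polytope $\Delta$ has at most $N!\operatorname{vol}(\Delta)$ isolated solutions in $(\CC^\times)^N$. For Hankel matrices, the resulting number is the generic Euclidean distance degree found in~\cite{OSS}.

\begin{proposition}\label{P:bound}
For any data, the function $(u-x)^TW(u-x)$ on $\calH_{d,r}$ and the function~\eqref{Eq:rational} on $\calR_{p,q}$ each have at most $E_{e,r}(1)$ nondegenerate stationary points. This holds even if complex stationary points are counted.
\end{proposition}

\begin{proof}
Take any finite set of nondegenerate complex stationary points. They persist when $u$ or $v$ is perturbed, so we may assume that none is an exact fit. Then $g\neq0$ at each of them. We normalize $a$ by a general affine equation.

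Each point now gives a solution $(a,g)\in\CC^r\times\CC^{e+1}$ of the $r+e+1$ equations above, and the point is recovered from this solution. Having rank at least $r$ is an open condition on $x$, and the conditions defining $\calR_{p,q}$ are open conditions on $(b,a)$. Hence a nearby solution comes from a nearby complex stationary point. By nondegeneracy, our solutions are isolated. After a general affine change of the coordinates of $a$ and a general linear change of those of $g$, they lie in $(\CC^\times)^{r+e+1}$.

Each equation is the sum of an affine function of $a$ and a polynomial that is linear in $g$ and of degree at most three in $a$. Its exponents lie in
\[
  \Delta=\bigl\{(\beta,\beta')\in\RR_{\geq0}^{r}\times\RR_{\geq0}^{e+1}\ :\ |\beta'|\leq1,\ \ |\beta|\leq1+2|\beta'|\bigr\},
\]
where $|\cdot|$ is the sum of the coordinates. Slicing by $\theta=|\beta'|$ and evaluating beta integrals, we find that the normalized volume of $\Delta$ is
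\[
  (r{+}e{+}1)!\int_0^1\frac{\bigl((1-\theta)+3\theta\bigr)^r}{r!}\,\frac{\theta^e}{e!}\,d\theta
  \ =\ \sum_{k=0}^r\binom{e+k}{k}3^k .\qedhere
\]
\end{proof}

\begin{example}\label{Ex:conic}
Let $d=2$ and $r=1$, so the bound is four. Take $u=(1,t^{-2},t^{-6})$ and $w_k=u_k^{-2}$, where $t>0$. After dividing the $k$th coordinate by $u_k$, we are approximating $(1,1,1)$ by multiples of $(t/z,1,tz)$. With $\theta=z+1/z$, the squared distance to the best multiple is
\[
  3-\frac{(1+t\theta)^2}{1+t^2(\theta^2-2)} .
\]
The stationary points are $z=\pm1$ and the two solutions of $t\theta=1-2t^2$. For small $t$, all four are real. As $t\to0$, the first two fits tend to $(0,1,0)$, and the others tend to $(1,1,0)$ and $(0,1,1)$. Each fit thus matches some of the data and ignores the rest.\hfill$\diamond$
\end{example}

\section{A real degeneration}\label{S:degeneration}

We extend Example~\ref{Ex:conic} to all $d$ and $r$. We first list the sets of data that a stationary point may match. For each set we rescale the variables so that the stationarity equations have a binomial limit. We then lift the solutions of the limit and compute their indices.

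Put $\sigma_k:=2^k$ and $m_k:=\sigma_1+\dotsb+\sigma_k$, with $m_0=0$. Let $W(t)$ be a positive definite matrix and $u(t)\in\RR^{d+1}$ a vector, both continuous in $t$ for small $t\geq0$. For $t>0$ we study
\begin{equation}\label{Eq:Ft}
  F_t(\alpha,z):=(u(t)-x)^TW(t)(u(t)-x),
  \qquad\text{where}\quad x_k=t^{m_k}\sum_{l=1}^r\alpha_lz_l^k .
\end{equation}
This is a function of the kind in Proposition~\ref{P:bound}, written in rescaled coordinates.

\subsection{Patterns}

The \emph{runs} of a set $S\subset\{0,\dotsc,d\}$ are its maximal subsets of consecutive integers. We cut each run into \emph{pairs} $\{i-1,i\}$, starting from the left. In a run of odd length, the last element remains as a \emph{singleton}. The pairs and singletons are the \emph{atoms} of $S$. We call $S$ a \emph{pattern} if it has exactly $r$ atoms and no run of odd length contains $0$ or $d$. We write $o(S)$ for its number of singletons. Since $|S|=2r-o(S)\leq d$, the complement $S^c$ of a pattern is nonempty.

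Patterns are faces of the simplicial complex given by Conca's initial ideal of the Hankel minors~\cite{Conca}; see also~\cite{SS}. We will not need this fact.

\begin{lemma}\label{L:count}
The sum of $(1+\lambda)^{o(S)}$ over all patterns $S$ is $E_{e,r}(\lambda)$.
\end{lemma}

\begin{proof}
If $o(S)=o$, then $S^c$ has $e+o+1$ elements. They leave $e+o+2$ slots for runs, of which $e+o$ are interior. A pattern is a choice of $o$ interior slots for the singletons, together with a distribution of $r-o$ pairs among all slots. The number of these is
\[
  \binom{e+o}{o}\binom{e+r+1}{r-o}
  =\binom{e+o}{o}\sum_{k=o}^r\binom{e+k}{e+o}
  =\sum_{k=o}^r\binom{e+k}{k}\binom{k}{o}.
\]
Multiplying by $(1+\lambda)^o$ and summing over $o$ gives~\eqref{Eq:Morse}.
\end{proof}

Write $\RR^S$ for the vectors supported on $S$. Since principal submatrices of $W(0)$ are invertible, the map
\begin{equation}\label{Eq:iso}
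  \RR^S\times\RR^{S^c}\longrightarrow\RR^{d+1},\qquad (x,y)\longmapsto W(0)x+y,
\end{equation}
is an isomorphism. Let $(x^S,y^S)$ be the preimage of $u(0)$. Then $x^S$ is the point of $\RR^S$ closest to $u(0)$ in the metric $W(0)$. We say that $(W(0),u(0))$ is \emph{positive} if, for every pattern $S$,
\[
  x^S_k>0\ \text{ for }k\in S\qquad\text{and}\qquad y^S_k>0\ \text{ for }k\in S^c .
\]
For instance, a diagonal matrix $W(0)$ and a vector $u(0)$ with positive entries form a positive pair.

\subsection{Exponents}

Fix a pattern $S$ with atoms $A_1,\dotsc,A_r$. We assign to each atom two indices in $\{1,\dotsc,d\}$, and to each index $i$ an integer $\tau_i$. The two indices of $A_l$ receive the same integer, which we call $\zeta_l$.

A pair $\{i-1,i\}$ has $\zeta_l:=\sigma_i$. Its indices are $i$ and $i+1$ if its run contains $0$, and they are $i-1$ and $i$ otherwise.

Next, let $j<j'$ be consecutive elements of $S^c$. Let $\eta$ be the sum of $\sigma_i-\sigma_{i-1}=\sigma_{i-1}$ over the pairs $\{i-1,i\}$ lying between $j$ and $j'$. Then $\eta$ is even and $0\leq\eta<\sigma_{j'-1}$. There are two cases.
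\begin{enumerate}[(a)]
\item If $j'-j$ is odd, then the index $j'$ belongs to no atom. We call it \emph{free} and put $\tau_{j'}:=\sigma_{j'}-\eta$. Thus $\sigma_{j'-1}<\tau_{j'}\leq\sigma_{j'}$.
\item If $j'-j$ is even, then $A_l=\{j'-1\}$ is a singleton. Its indices are $j'-1$ and $j'$, and we put $\zeta_l:=(\sigma_{j'-1}+\sigma_{j'}-\eta)/2$. Thus $\sigma_{j'-1}<\zeta_l<\sigma_{j'}$.
\end{enumerate}
Every index has now been used once, so there are $d-2r=e$ free indices. Finally, put
\[
  \delta_k:=\gamma+\sum_{i=1}^k(\tau_i-\sigma_i),\qquad k=0,\dotsc,d,
\]
where the integer $\gamma$ is chosen so that $\delta_k=0$ at the least element of $S^c$.

\begin{lemma}\label{L:exponents}
These integers have the following properties.
\begin{enumerate}[{\rm(i)}]
\item We have $\tau_1\leq\dotsb\leq\tau_d$, with equality only between the two indices of an atom. If $k\in S^c$ and $0<k<d$, then $\tau_k<\tau_{k+1}$.
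\item We have $\delta_k=0$ for $k\in S^c$ and $\delta_k>0$ for $k\in S$.
\item The function $k\mapsto m_k-k\zeta_l$ attains its minimum $\nu_l$ exactly on $A_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j_-$ and $j_+$ be the least and greatest elements of $S^c$.

Suppose that $j<j'$ are consecutive in $S^c$. The numbers $\tau_i$ with $j<i\leq j'$ lie in the interval $(\sigma_j,\sigma_{j'}]$. Those belonging to pairs increase from one pair to the next and are at most $\sigma_{j'-1}$, while the value assigned in (a) or (b) exceeds $\sigma_{j'-1}$. Similarly, $\tau_i<\sigma_{j_-}$ for $i\leq j_-$ and $\tau_i>\sigma_{j_+}$ for $i>j_+$, and these values also increase from pair to pair. This proves (i).

For $j<i<j'$ we have $\tau_i\geq\sigma_i$, strictly so for the first such $i$. The choices in (a) and (b) make $\sum_{j<i\leq j'}(\tau_i-\sigma_i)$ vanish. This proves (ii) for $j_-\leq k\leq j_+$. For $i>j_+$ we again have $\tau_i\geq\sigma_i$, strictly so for $i=j_++1$. For $i\leq j_-$ we have $\tau_i\leq\sigma_i$, strictly so for $i=j_-$. These give the remaining cases of (ii).

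The function in (iii) changes by $\sigma_k-\zeta_l$ from $k-1$ to $k$. These differences increase strictly with $k$. For a pair $\{i-1,i\}$ the $i$th difference is zero, and for a singleton $\{i\}$ we have $\sigma_i<\zeta_l<\sigma_{i+1}$.
\end{proof}

\subsection{The homotopy}

Given $(\alpha,z)$, put $y:=W(t)(u(t)-x)$ and $Y(Z):=\sum_kt^{m_k}y_kZ^k$. Then
\[
  \partial F_t/\partial\alpha_l=-2Y(z_l)\qquad\text{and}\qquad
  \partial F_t/\partial z_l=-2\alpha_lY'(z_l).
\]
Hence $(\alpha,z)$ is stationary whenever
\begin{equation}\label{Eq:factor}
  Y(Z)=c\prod_{i=1}^d(1-Z/\rho_i),
\end{equation}
where $\rho_i=z_l$ for both indices $i$ of $A_l$. We regard $c$ and the $\rho_i$ with $i$ free as further unknowns, which gives $d+1$ unknowns in all. We rescale them by
\begin{equation}\label{Eq:rescale}
  \alpha_l=t^{-\nu_l}\hat\alpha_l,\qquad z_l=t^{-\zeta_l}\hat z_l,\qquad
  \rho_i=t^{-\tau_i}\hat\rho_i,\qquad c=t^{\gamma}\hat c .
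\end{equation}
In these variables, the vector $x$ in~\eqref{Eq:Ft} and the vector $y$ prescribed by~\eqref{Eq:factor} are
\begin{equation}\label{Eq:xy}
  x_k=\sum_{l=1}^rt^{\,m_k-k\zeta_l-\nu_l}\,\hat\alpha_l\hat z_l^k,
  \qquad
  y_k=(-1)^k\,\hat c\sum_{|I|=k}t^{\,\gamma-m_k+\sum_{i\in I}\tau_i}\prod_{i\in I}\hat\rho_i^{-1},
\end{equation}
where $I$ runs over subsets of $\{1,\dotsc,d\}$. The \emph{homotopy of the pattern $S$} is the square system
\begin{equation}\label{Eq:homotopy}
  W(t)(u(t)-x)-y=0,
\end{equation}
with $x$ and $y$ given by~\eqref{Eq:xy}.

By Lemma~\ref{L:exponents}(iii), no negative power of $t$ occurs in $x_k$, and the only term that can survive at $t=0$ is that of an atom containing $k$. By Lemma~\ref{L:exponents}(i), the least exponent of $t$ in $y_k$ is $\delta_k$, and for $k\in S^c$ it occurs only for $I=\{1,\dotsc,k\}$. With Lemma~\ref{L:exponents}(ii), this shows that System~\eqref{Eq:homotopy} extends to $t=0$, where $x\in\RR^S$ and $y\in\RR^{S^c}$. There it reads $W(0)x+y=W(0)u(0)$.

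To match this equation, from now on we normalize the preimage in~\eqref{Eq:iso} as that of $W(0)u(0)$: the vectors $x^S\in\RR^S$ and $y^S\in\RR^{S^c}$ in the definition of positivity are the closest point to $u(0)$ and its residual,
\[
  y^S=W(0)\bigl(u(0)-x^S\bigr).
\]
Up to the isomorphism~\eqref{Eq:iso}, the system at $t=0$ is then the binomial system
\begin{equation}\label{Eq:start}
  \hat\alpha_l\hat z_l^k=x^S_k\quad(k\in A_l),
  \qquad\qquad
  \frac{(-1)^k\,\hat c}{\hat\rho_1\dotsb\hat\rho_k}=y^S_k\quad(k\in S^c).
\end{equation}

\begin{lemma}\label{L:start}
If $(W(0),u(0))$ is positive, then System~\eqref{Eq:start} has exactly $2^{o(S)}$ solutions with nonzero coordinates. They are real and nonsingular. In each of them $\hat z_l>0$ for every pair, and each choice of signs for the $\hat z_l$ of the singletons occurs once.
\end{lemma}

\begin{proof}
A pair $A_l=\{i-1,i\}$ gives $\hat z_l=x^S_i/x^S_{i-1}>0$ and then determines $\hat\alpha_l$. For consecutive elements $j<j'$ of $S^c$, the quotient of their equations is
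\[
  \prod_{j<i\leq j'}(-\hat\rho_i)\ =\ y^S_j/y^S_{j'}\ >\ 0 .
\]
Each pair between $j$ and $j'$ contributes a known square to this product. In case (a), the equation determines the free root $\hat\rho_{j'}$. In case (b), it sets $\hat z_l^2$ equal to a positive number. After a square root is chosen, the equation of the singleton determines $\hat\alpha_l$. The equation for the least element of $S^c$ determines $\hat c$. The system is thus triangular, with a simple root at every step.
\end{proof}

The discussion so far gives the following procedure.

\begin{algorithm}[Pattern homotopy]\label{Alg:pattern}\

{\bf Input:} Families $W(t)$ and $u(t)$ with $(W(0),u(0))$ positive, and a small $t_0>0$.

{\bf Output:} The nondegenerate stationary points of $F_{t_0}$.

{\bf Do:} For each pattern $S$,
\begin{enumerate}[(i)]
\item Compute $x^S$ and $y^S$, and solve System~\eqref{Eq:start}.
\item Follow its $2^{o(S)}$ solutions along System~\eqref{Eq:homotopy} from $t=0$ to $t=t_0$.
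\item Recover $(\alpha,z)$ from~\eqref{Eq:rescale}.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{T:main}
For all sufficiently small $t_0$, Algorithm~\ref{Alg:pattern} produces $E_{e,r}(1)$ distinct real points of $\calH_{d,r}$, each a nondegenerate stationary point of $F_{t_0}$. The index of each is its number of singletons with $z_l>0$. In particular, the number of points of index $i$ is the coefficient of $\lambda^i$ in $E_{e,r}(\lambda)$.
\end{theorem}

By Proposition~\ref{P:bound}, there are no other nondegenerate stationary points, real or complex.

\begin{proof}
System~\eqref{Eq:homotopy} and its derivatives in the unknowns are continuous up to $t=0$. By Lemma~\ref{L:start} and the implicit function theorem, each solution of~\eqref{Eq:start} continues to a real solution for small $t$. The $\alpha_l$ are nonzero, and the $z_l$ are distinct because the $\zeta_l$ are. We thus obtain stationary points in $\calH_{d,r}$. Along such a path, $x$ tends to $x^S$, whose support is $S$, so different patterns give different points. Points with the same pattern differ in the sign of some $z_l$, and the $z_l$ are ordered by their absolute values. By Lemma~\ref{L:count}, there are $E_{e,r}(1)$ points in all.

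We now fix one path and compute its Hessian. Write $\dot x$ for the derivative of $x$ in a direction $(\dot\alpha,\dot z)$. Since $Y'(z_l)=0$, half of the Hessian is the quadratic form
\[
  \dot x^TW(t)\dot x-\sum_l\alpha_lY''(z_l)\dot z_l^2 .
\]
For $\mu\in[0,1]$, let $P_\mu$ be the diagonal matrix with entries $1$ on $S$ and $\mu$ on $S^c$. Let $\mu_l=\mu$ if $A_l$ is a pair and $\mu_l=1$ if it is a singleton. Define
\[
  H_\mu:=\dot x^TP_\mu W(t)P_\mu\dot x-\sum_l\mu_l\,\alpha_lY''(z_l)\dot z_l^2 .
\]
We claim that when $t$ is small, $H_\mu$ is nondegenerate for every $\mu\in[0,1]$.

Let $(\dot\alpha,\dot z)$ be in its kernel. Put $\xi:=P_\mu W(t)P_\mu\dot x$ and $N(Z):=\sum_kt^{m_k}\xi_kZ^k$. The kernel conditions are
\[
  N(z_l)=0\qquad\text{and}\qquad N'(z_l)=\mu_lY''(z_l)\dot z_l .
\]
Let $Y_l$ be the derivative of the right side of~\eqref{Eq:factor} with respect to its double root $z_l$. It vanishes to order two at the other $z_{l'}$, and it satisfies $Y_l(z_l)=0$ and $Y_l'(z_l)=-Y''(z_l)$. Therefore $N+\sum_l\mu_l\dot z_lY_l$ lies in $a^2\calP_e$, where $a=\prod_l(Z-z_l)$. The free roots are distinct, so the derivatives of~\eqref{Eq:factor} with respect to $c$ and the free roots span $a^2\calP_e$. Hence there are $\dot c$ and $\dot\rho_i$, for $i$ free, such that
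\begin{equation}\label{Eq:linear}
  P_\mu W(t)P_\mu\dot x+\dot y=0,
\end{equation}
where $\dot y$ is the derivative of $y$ in~\eqref{Eq:xy} in the direction $(\dot c,\dot\rho_i,\mu_l\dot z_l)$.

In the variables~\eqref{Eq:rescale}, Equation~\eqref{Eq:linear} is a square linear system whose matrix is continuous in $(t,\mu)$ up to $t=0$. At $t=0$ we have $\dot x\in\RR^S$ and $\dot y\in\RR^{S^c}$. The rows indexed by $S$ then give $\dot x=0$, and the others give $\dot y=0$. From $\dot x=0$, the variables of the pairs do not move, so that the factors $\mu_l$ have no effect. What remains is the linearization of~\eqref{Eq:start}, which has only the zero solution by Lemma~\ref{L:start}. Since $[0,1]$ is compact, the same holds for all small $t$ and all $\mu$. This proves the claim.

It follows that the stationary point is nondegenerate and has the index of $H_0$. The form $H_0$ involves only the $2r$ linear forms $\dot x_k$ for $k\in S$ and $\dot z_l$ for the singletons. These are independent, as $H_0$ is nondegenerate. Its first summand is positive definite in the $\dot x_k$, so the index is the number of singletons with $\alpha_lY''(z_l)>0$.

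Let $A_l=\{k\}$ be a singleton, and let $j$ be the greatest element of $S^c$ below $k$. Its indices are $k$ and $k+1$, so that
\[
  Y''(z_l)=2c\,z_l^{-2}\prod_{i\neq k,k+1}(1-z_l/\rho_i).
\]
By Lemma~\ref{L:exponents}(i), the factors with $i>k+1$ tend to $1$, and those with $i<k$ have the sign of $-z_l/\rho_i$. The indices $i$ with $j<i<k$ belong to pairs and contribute squares. By~\eqref{Eq:start}, the sign of $Y''(z_l)$ is that of $z_l^{j}y^S_j$, and hence that of $z_l^{j}$. Since $x^S_k>0$, the sign of $\alpha_l$ is that of $z_l^k$. As $k-j$ is odd, $\alpha_lY''(z_l)$ has the sign of $z_l$. This gives the index, and the last statement follows from Lemmas~\ref{L:count} and~\ref{L:start}.
\end{proof}

We obtain our result for exponential sums by taking $W(t)$ to be the identity and $u(t)=(1,\dotsc,1)$. Undoing the rescaling in~\eqref{Eq:Ft} and applying Proposition~\ref{P:bound} gives the following statement, in which the objective is the sum of the squared relative errors.

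\begin{theorem}\label{T:Hankel}
Let $d\geq2r\geq2$. The maximal number of nondegenerate stationary points of Problem~\eqref{Eq:exponential}, over all real data and positive weights, is
\[
  \sum_{k=0}^r\binom{d-2r+k}{k}3^k .
\]
It is attained by $u_k=t^{-m_k}$ and $w_k=u_k^{-2}$ for all small $t>0$. Each of these stationary points is a sum of $r$ real exponentials, and their indices are counted by $E_{d-2r,r}(\lambda)$.
\end{theorem}

\begin{example}\label{Ex:quartic}
Let $d=4$ and $r=2$, so that we approximate by singular $3\times3$ Hankel matrices. The patterns without singletons are $0123$, $0134$, and $1234$. Those with one singleton are $013$, $123$, and $134$, and the pattern $13$ has two. They give $3+3\cdot2+4=13$ real stationary points, with $E_{0,2}(\lambda)=7+5\lambda+\lambda^2$.

For $S=123$, the atoms are $\{1,2\}$ and $\{3\}$. Here $\tau=(4,4,11,11)$ and $\delta=(0,2,2,5,0)$. For the data of Theorem~\ref{T:Hankel}, System~\eqref{Eq:start} is
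\[
  \hat\alpha_1\hat z_1=\hat\alpha_1\hat z_1^2=\hat\alpha_2\hat z_2^3=\hat c=\hat c\,\hat z_1^{-2}\hat z_2^{-2}=1 .
\]
Thus $z_1\sim t^{-4}$ and $z_2\sim\pm t^{-11}$. The negative sign gives a local minimum, and the positive sign gives a saddle of index one.\hfill$\diamond$
\end{example}

\section{Rational least squares with prescribed weights}\label{S:rational}

We now treat Problem~\eqref{Eq:rational} for $p\geq q-1$. A linear map turns it into a problem on Hankel matrices with a nondiagonal metric. Spreading out the nodes then produces the degeneration of Section~\ref{S:degeneration} without any change to the weights or values. Throughout, $r=q$ and $d:=n-p+q-2$, so that $2r\leq d\leq n-1$ and $e=d-2r$.

\subsection{From values to Hankel matrices}

Take the nodes $s_j:=t^{-\sigma_j}$ for $j=0,\dotsc,n-1$, where $0<t<1$. We identify a function with its vector of values at the nodes. Let $M(t)$ be the $(d{+}1)\times n$ matrix with entries
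\[
  M_{kj}:=(-1)^{n-1-k}\,s_{k+1}\dotsb s_{n-1}\,\frac{s_j^k}{D'(s_j)} .
\]
It is a rescaled Vandermonde matrix, so it has rank $d+1$. By~\eqref{Eq:Lagrange} and a dimension count, its kernel is $\calP_{p-q}$. The partial fraction expansion of $s^k/D(s)$, evaluated at $s=-z$, gives
\begin{equation}\label{Eq:pole}
  \Bigl(M(t)\,\frac{1}{s+z}\Bigr)_k\ =\ \frac{(-1)^ns_1\dotsb s_{n-1}}{D(-z)}\;t^{m_k}z^k .
\end{equation}
Let $\Lambda:=\operatorname{diag}(w_0,\dotsc,w_{n-1})$, and define
\begin{equation}\label{Eq:Wu}
  W(t):=\bigl(M(t)\Lambda^{-1}M(t)^T\bigr)^{-1}\qquad\text{and}\qquad u(t):=M(t)v .
\end{equation}
For a given $x$, the minimum of $(v-f)^T\Lambda(v-f)$ subject to $M(t)f=x$ is $(u(t)-x)^TW(t)(u(t)-x)$. It is attained at the vector $f$ with
\begin{equation}\label{Eq:residual}
  \Lambda(v-f)=M(t)^TW(t)(u(t)-x).
\end{equation}

\begin{lemma}\label{L:transfer}
Let $F_t$ be defined using~\eqref{Eq:Wu}. Suppose that $(\alpha,z)$ is a real nondegenerate stationary point of $F_t$ with the $\alpha_l$ nonzero, the $z_l$ distinct, and no $-z_l$ a node. Then~\eqref{Eq:rational} has a nondegenerate stationary point of the same index with poles $-z_1,\dotsc,-z_q$. Distinct points of $\calH_{d,r}$ give distinct rational functions.
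\end{lemma}

\begin{proof}
We use the local coordinates $f=h+\sum_l\beta_l/(s+z_l)$ on $\calR_{p,q}$, where $h\in\calP_{p-q}$. By~\eqref{Eq:pole}, $M(t)f$ is the vector $x$ of~\eqref{Eq:Ft}, with $\alpha_l$ equal to $\beta_l$ times a nonzero function of $z_l$. Thus $(h,\alpha,z)$ are also local coordinates. The objective~\eqref{Eq:rational} equals $F_t(\alpha,z)$ plus a positive definite quadratic form in $h-h_0(\alpha,z)$, where the minimizer $h_0$ is a smooth function. This proves the first statement. The second holds because $f$ determines $x$.
\end{proof}

\subsection{The limit}

As $t\to0$, fitting by rational functions turns into fitting by step functions.

\begin{lemma}\label{L:limit}
The matrix $M(t)$ tends to the difference operator $(M(0)f)_k=f_k-f_{k+1}$, where $f_n:=0$. If $v_0>v_1>\dotsb>v_{n-1}>0$, then $W(t)$ and $u(t)$ extend continuously to $t=0$, and $(W(0),u(0))$ is positive.
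\end{lemma}

\begin{proof}
As $t\to0$, we have $D'(s_j)\sim(-1)^{n-1-j}s_j^{\,j}\,s_{j+1}\dotsb s_{n-1}$. Hence
\[
  M_{kj}\ \sim\ (-1)^{j-k}\,s_j^{\,k-j}\,\frac{s_1\dotsb s_j}{s_1\dotsb s_k}.
\]
This is $1$ for $j=k$ and $-1$ for $j=k+1$, and it tends to zero otherwise. Since $M(0)$ has rank $d+1$, the families~\eqref{Eq:Wu} extend to $t=0$, and~\eqref{Eq:residual} remains valid there.

Fix a pattern $S$. Then $x^S=M(0)f$, where $f$ is the weighted least squares fit to $v$ subject to $f_k=f_{k+1}$ for all $k\in S^c$. These constraints group the nodes into blocks of consecutive indices, and on each block $f$ is the weighted mean of $v$. The one exception occurs when $n-1\in S^c$, in which case $f=0$ on the last block. Since $v$ is positive and strictly decreasing, $f$ decreases strictly from each block to the next, and it is positive outside the exceptional block. Thus $x^S_k=f_k-f_{k+1}>0$ for $k\in S$.

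By~\eqref{Eq:residual}, we have $\Lambda(v-f)=M(0)^Ty^S$. Summing the first $k+1$ coordinates gives
\[
  y^S_k=\sum_{j=0}^kw_j(v_j-f_j).
\]
Let $k\in S^c$. The blocks before the one containing $k$ contribute zero. If the block of $k$ is exceptional, then its terms $w_jv_j$ are positive. Otherwise $k$ is not its last index, and the sum runs over a proper initial part of the block. The weighted mean of $v$ on that part exceeds its mean on the block. In both cases $y^S_k>0$.
\end{proof}

\begin{theorem}\label{T:rational}
Let $q\geq1$, $p\geq q-1$, and $n\geq p+q+2$, and fix any positive weights. The maximal number of nondegenerate stationary points of Problem~\eqref{Eq:rational}, over all real nodes and values, is
\[
  \sum_{k=0}^q\binom{n-p-q-2+k}{k}3^k .
\]
For any values $v_0>\dotsb>v_{n-1}>0$, it is attained at the nodes $s_j=T^{2^j}$ for all sufficiently large $T$. Each of these stationary points has $q$ distinct real poles, and their indices are counted by $E_{n-p-q-2,\,q}(\lambda)$.
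\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{P:bound}. Put $t=1/T$. By Lemma~\ref{L:limit}, Theorem~\ref{T:main} applies to the families~\eqref{Eq:Wu}. We check that no $-z_l$ is a node. For a pair, $-z_l$ is negative. For a singleton, $\zeta_l$ lies strictly between two consecutive $\sigma_j$, so $|z_l|/s_j$ tends to $0$ or $\infty$ for every $j$. Lemma~\ref{L:transfer} completes the proof.
\end{proof}

\begin{example}
Consider ordinary least squares with the values $n,n-1,\dotsc,1$ at the nodes $T,T^2,T^4,\dotsc$, for $T$ large. For $n=5$ and type $(1,2)$, we obtain the $13$ stationary points and seven local minima of Example~\ref{Ex:quartic}. For $n=10$ and type $(2,2)$, there are $151$ nondegenerate stationary points, of which $71$ are local minima. For $n=20$ and type $(4,5)$, these numbers are $550{,}867$ and $77{,}505$.\hfill$\diamond$
\end{example}

\section{Further considerations}\label{S:remarks}

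We record what our results say about local minima and which questions they leave open.

\subsection{Local minima}

The instances in Theorems~\ref{T:Hankel} and~\ref{T:rational} have $E_{e,r}(0)\geq\binom{d-r}{r}2^r$ local minima. Since $\sum_{r\geq0}\binom{d-r}{r}2^r=(2^{d+1}+(-1)^d)/3$, for each $d\geq3$ some $r$ gives at least $2^d/d$ of them. The $\binom{d+1-r}{r}$ patterns without singletons give local minima at which all $\alpha_l$ and $z_l$ are positive. Requiring positive parameters in exponential fitting therefore does not remove the multiplicity.

For $r=1$, our number $E_{d-2,1}(0)=2d-1$ of nondegenerate local minima on $\calH_{d,1}$ is the largest possible. Indeed, after the amplitude is eliminated, they are strict local maxima of a function $\varphi^2/\psi$ on $\RR\PP^1$, where $\varphi$ and $\psi$ are binary forms of degrees $d$ and $2d$. The derivative of such a function, if nonzero, has at most $d+(3d-2)$ zeros, and maxima alternate with minima. For $r\geq2$, we do not know whether $E_{e,r}(0)$ is the maximum.

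\subsection{Other types and weights}

Proposition~\ref{P:bound} holds for every type $(p,q)$, but our construction needs $p\geq q-1$. We make no claim about sharpness for smaller $p$. Likewise, Theorem~\ref{T:Hankel} chooses the weights together with the data. The sample points $0,\dotsc,d$ in Problem~\eqref{Eq:exponential} cannot be moved, so the argument of Section~\ref{S:rational} does not apply, and we do not determine the maximum for that problem with equal weights.

\end{document}
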